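\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\eo}{\mathbf{e}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wsym}{W^{1,2}_{\rm sym}}
\newcommand{\Qb}{Q_{\rm b}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Partial regularity of equivariant LdG minimizers]{$\bbS^1$-equivariant minimizers for the Landau-de Gennes model: an elementary proof of partial regularity}
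\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dipasquale, Millot and Pisante proved that minimizers of the Landau-de Gennes energy among axially symmetric $Q$-tensor fields of unit norm are regular up to the boundary, except at finitely many interior points of the axis, where they approach an explicit tangent map at a power rate. We give a short and self-contained proof of the whole theorem. It compares the energy of an equivariant map on $\bbS^2$ with the least energy of its extensions to the ball, and reduces the main steps to ordinary differential equations. It needs no classification of harmonic spheres, no twistor theory, no Ginzburg-Landau approximation and no {\L}ojasiewicz-Simon inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns axially symmetric minimizers of the Landau-de Gennes (LdG) energy for nematic liquid crystals under the Lyuksyutov constraint. The basic result on their regularity is due to Dipasquale, Millot and Pisante \cite[Theorem~1.1]{DMP2}, and it underlies their description of torus and split solutions in \cite{DMP2,DMP3}. Our purpose is to give a simpler proof of it. We begin by recalling the setting, in the notation of \cite{DMP2}.

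Let $\cS$ be the five-dimensional space of real symmetric traceless $3\times3$ matrices with the Frobenius norm, and let $\bbS^4$ be its unit sphere. For a bounded open set $\Omega\subset\R^3$ and $\lambda\geq0$, the energy of $Q\in W^{1,2}(\Omega;\bbS^4)$ is
\[
\cE_\lambda(Q,\Omega):=\int_\Omega \frac12|\nabla Q|^2+\lambda W(Q)\,dx\,,\qquad W(Q):=\frac{1-\sqrt6\,\tr(Q^3)}{3\sqrt6}\geq0\,.
\]
In particular $\cE_0$ is the Dirichlet energy. The group $\bbS^1$ of rotations $R_\alpha$ about the $x_3$-axis, which we denote by $\ell$, acts on $\cS$ by $R\cdot A:=RAR^{\mathsf t}$. A map $Q$ on an axisymmetric set is \emph{equivariant} if $Q(Rx)=R\cdot Q(x)$ for all $R\in\bbS^1$. We write $\Wsym$ for the equivariant Sobolev maps, and $\mathcal A^{\rm sym}_{\Qb}(\Omega)$ for the maps in $\Wsym(\Omega;\bbS^4)$ with trace $\Qb$. The model singularities are
\begin{equation}\label{models}
Q^{(\alpha)}(x):=R_\alpha\cdot\frac1{\sqrt6\,|x|}\begin{pmatrix}-x_3&0&\sqrt3x_1\\0&-x_3&\sqrt3x_2\\ \sqrt3x_1&\sqrt3x_2&2x_3\end{pmatrix},\qquad\alpha\in\R\,.
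\end{equation}

\begin{theorem}[Dipasquale-Millot-Pisante]\label{main}
Let $\Omega\subset\R^3$ be a bounded axisymmetric open set of class $C^3$, let $\Qb\in C^{1,1}(\partial\Omega;\bbS^4)$ be equivariant, and let $Q_\lambda$ minimize $\cE_\lambda$ over $\mathcal A^{\rm sym}_{\Qb}(\Omega)$. There is a finite, possibly empty, set $\Sigma\subset\Omega\cap\ell$ such that $Q_\lambda\in C^\omega(\Omega\setminus\Sigma)\cap C^{1,\delta}(\overline\Omega\setminus\Sigma)$ for all $\delta\in(0,1)$. Furthermore:
\begin{enumerate}
\item if $\delta\in(0,1)$ and $\Qb\in C^{2,\delta}(\partial\Omega)$, then $Q_\lambda\in C^{2,\delta}(\overline\Omega\setminus\Sigma)$;
\item if $\partial\Omega$ and $\Qb$ are analytic, then $Q_\lambda\in C^\omega(\overline\Omega\setminus\Sigma)$;
\item for every $\bar x\in\Sigma$ there is $Q_*\in\{\pm Q^{(\alpha)}\}_{\alpha\in\R}$ such that
\[
\|Q_\lambda(\bar x+r\,\cdot\,)-Q_*\|_{C^2(\overline{B_2}\setminus B_1)}=O(r^\nu)\quad\text{as }r\to0\,,
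\]
where $\nu>0$ is a universal constant.
\end{enumerate}
\end{theorem}

The proof in \cite{DMP2} follows the scheme of Schoen and Uhlenbeck \cite{SU}. It derives monotonicity formulas at all points from a Ginzburg-Landau approximation, applies the $\eps$-regularity theory of \cite{DMP1}, and establishes compactness of minimizers in the interior and at the boundary. To identify the tangent maps, it classifies all equivariant harmonic spheres in $\bbS^4$ through their twistor lifts to $\C P^3$. Claim (3) is then deduced from the {\L}ojasiewicz-Simon inequality \cite{Sim} with optimal exponent. Related regularity results are due to Hardt, Kinderlehrer and Lin \cite{HKL} for axially symmetric maps into $\bbS^2$, to Gastel \cite{Ga} for general group actions, and to Yu \cite{Yu} for a smaller symmetry class of $Q$-tensors in a ball.

The proof given here is organized around one quantity. For an equivariant map $\psi:\bbS^2\to\bbS^4$, let $E(\psi)$ be the Dirichlet energy of its $0$-homogeneous extension to $B_1$, and let $m(\psi)\leq E(\psi)$ be the least energy of an equivariant extension. At a point of the axis, the gap $E-m$ of the traces on small spheres is controlled by the derivative of the scaled energy, so it tends to zero along a sequence of radii. Since $\psi$ depends on a single variable, two facts about the gap can be proved by hand.
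\begin{itemize}
\item[(a)] If $E$ stays bounded and $E-m\to0$, then a subsequence converges, without loss of energy, to a constant or to some $\pm Q^{(\alpha)}$ (Section~\ref{sec:tangent}). So the energy density is $0$ or $4\pi$.
\item[(b)] If $m$ is close to $4\pi$, then $m-4\pi\leq A(E-m)$ with $A$ universal (Section~\ref{sec:epi}). This gives uniqueness of the tangent map and the rate.
\end{itemize}
Away from the axis the problem is two-dimensional, and Morrey's comparison argument \cite{Mo} gives H\"older continuity directly. In Section~\ref{sec:reg} we combine these facts to prove Theorem~\ref{main}.

Several ingredients are borrowed. In (a), the destabilizing variation is taken from \cite[Section~4.1]{DMP2}; we observe that it can be used without knowing the harmonic spheres. The gluing construction is a reduced form of those in \cite{HKL} and \cite[Section~5]{DMP2}, in the spirit of Luckhaus \cite{Lu}. The idea of moving the vertex of a homogeneous map comes from \cite{BCL} and, at the boundary, from \cite{HL}. Monotonicity by comparison with the homogeneous extension is from \cite{SU}.

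Statement (b) is an epiperimetric inequality, and we use it as Reifenberg \cite{Re} and White \cite{Wh} did for minimal surfaces. For harmonic maps into analytic targets, Caniato and Parise \cite{CP} proved a logarithmic epiperimetric inequality (without the logarithmic loss in the integrable case) by Lyapunov-Schmidt reduction. It applies to traces which are $C^{2,\alpha}$-close to a harmonic sphere, whereas (b) applies to $W^{1,2}$ traces, before any regularity is known. Our proof of (b) starts from the completion of squares of Belavin-Polyakov and Bogomolny \cite{BP,Bo}. It passes through a rigidity estimate, Lemma~\ref{rigidity}, whose analogues for the target $\bbS^2$ are in \cite{GKT,BMS}.

The only results used without proof are standard facts on Sobolev and H\"older spaces, linear estimates for the Laplacian, and Morrey's analyticity theorem.

\section{Preliminaries on equivariant maps and elliptic estimates}\label{sec:prelim}

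In this section we write the energy of an equivariant map on $\bbS^2$ as an integral over the line, and we recall why solutions with small oscillation are regular. Throughout, $\Pi(u):=u/|u|$ and $\rho(x):=\dist(x,\ell)$.

\subsection{Profiles of equivariant maps}

We identify $\cS$ with $\R\oplus\C\oplus\C$ by the isometry
\[
Q\mapsto\Big(\sqrt{3/2}\,Q_{33},\ \sqrt2\,(Q_{13}+iQ_{23}),\ (Q_{11}-Q_{22}+2iQ_{12})/\sqrt2\Big)\,.
\]
The action becomes $R_\alpha\cdot(u_0,u_1,u_2)=(u_0,e^{i\alpha}u_1,e^{2i\alpha}u_2)$, and its fixed points in $\bbS^4$ are $\pm\eo$, where $\eo:=(1,0,0)$. We set $Nu:=(0,u_1,2u_2)$, so that the azimuthal derivative of an equivariant map satisfies $|\partial_\phi u|=|Nu|$.

On $\bbS^2$ we use the conformal coordinates $x=(\sech s\cos\phi,\sech s\sin\phi,\tanh s)$. A map $\psi\in\Wsym(\bbS^2;\bbS^4)$ has the form $R_\phi\cdot f(s)$, and we identify it with its \emph{profile} $f=(f_0,f_1,f_2):\R\to\bbS^4$. Then
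\begin{equation}\label{energy}
E(\psi):=\frac12\int_{\bbS^2}|\nabla\psi|^2=\pi\int_\R|f'|^2+|Nf|^2\,ds\,.
\end{equation}
In particular $f_1,f_2\in W^{1,2}(\R)$, so the limits $f_0(\pm\infty)$ exist and belong to $\{-1,1\}$. An equivariant map on $B_1$ is likewise a family of profiles $v(r,\cdot)$, $r=|x|$, and
\begin{equation}\label{slicing}
\cE_0(v,B_1)=\int_0^1\Big(E(v(r,\cdot))+\pi r^2\int_\R|\partial_rv|^2\sech^2s\,ds\Big)dr\,.
\end{equation}
Conversely, an $\bbS^4$-valued $W^{1,2}_{\rm loc}$ function $f$ or $v$ for which these integrals are finite defines a Sobolev map, because the poles and the axis have zero capacity. The profiles
\[
\omega_{\sigma,\alpha}(s):=\big(\tanh(s-\sigma),\,e^{i\alpha}\sech(s-\sigma),\,0\big)\,,\qquad\sigma,\alpha\in\R\,,
\]
have energy $4\pi$, and $\omega_{0,\alpha}$ is the profile of the map $Q^{(\alpha)}$ in \eqref{models}.

\subsection{Solutions with small oscillation}

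The following lemma is classical. We include the usual proof, referring to \cite{GT} for the linear theory.

\begin{lemma}\label{smallosc}
There is a universal $\eps_0>0$ with the following property. Let $G\subset\R^3$ be a bounded open set of class $C^3$, $x_0\in\overline G$ and $g\in C^{1,1}(\overline G;\cS)$. Suppose that $u\in W^{1,2}(G\cap B_R(x_0);\bbS^4)$ has essential oscillation at most $\eps_0$, that $u=g$ on $\partial G\cap B_R(x_0)$ (possibly empty), and that the distribution $\Delta u$ is a function with $|\Delta u|\leq|\nabla u|^2+M$. Then $u\in C^{1,\delta}(\overline G\cap B_{R/2}(x_0))$ for all $\delta\in(0,1)$, with a bound depending only on $G,R,g,M,\delta$ and $\|\nabla u\|_{L^2}$.
\end{lemma}

\begin{proof}
The map $v:=u-g$ satisfies $|\Delta v|\leq2|\nabla v|^2+C$. For $x\in\overline G\cap B_{7R/8}(x_0)$ and $r\leq r_0(G,R,g)$, put $U_r:=G\cap B_r(x)$ and $\varphi(r):=\int_{U_r}|\nabla v|^2$. Let $h\in v+W^{1,2}_0(U_r)$ be harmonic. If $r_0$ is small, the maximum principle gives $|v-h|\leq2\eps_0$. Testing $\Delta v$ against $v-h$, and applying the interior and boundary gradient estimates to $h$, which vanishes on $\partial G\cap B_r(x)$, we get
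\[
\int_{U_r}|\nabla(v-h)|^2\leq4\eps_0\varphi(r)+Cr^3\,,\qquad\sup_{U_{r/2}}|\nabla h|^2\leq C_0r^{-3}\varphi(r)\,.
\]
Hence $\varphi(\tau r)\leq C_1(\tau^3+\eps_0)\varphi(r)+Cr^3$ for $\tau\leq1/2$, where $C_0,C_1$ are universal. Fix $\tau$ and $\eps_0$ with $C_1(\tau^3+\eps_0)\leq\tau^{5/2}$. By iteration, $\varphi(r)\leq Cr^{5/2}$.

Let $\eta\in C^\infty_c(B_{7R/8}(x_0))$ equal $1$ on $B_{3R/4}(x_0)$. Then $\eta v\in W^{1,2}_0(G)$ and $\int_{G\cap B_r(y)}|\Delta(\eta v)|\leq Cr^{5/2}$ for all $y$ and $r$. The gradient of the Green function of $G$ is bounded by $C|x-y|^{-2}$ (see \cite{GW}), so summation over dyadic annuli shows that $\nabla(\eta v)$ is bounded. Thus $\Delta u$ is bounded in $G\cap B_{3R/4}(x_0)$, and the $L^p$-estimates give $u\in W^{2,p}(G\cap B_{R/2}(x_0))$ for all $p<\infty$.
\end{proof}

\section{Minimizing homogeneous maps}\label{sec:tangent}

For $\psi\in\Wsym(\bbS^2;\bbS^4)$ we define
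\[
m(\psi):=\inf\big\{\cE_0(v,B_1):v\in\Wsym(B_1;\bbS^4),\ v=\psi\text{ on }\bbS^2\big\}\,.
\]
The extension $\widehat\psi(x):=\psi(x/|x|)$ shows that $m(\psi)\leq E(\psi)$. In this section we study the cases of equality and of near equality. To treat the points of $\partial\Omega\cap\ell$ at the same time, we also consider the \emph{one-sided setting}. There all maps, including the competitors in the definition of $m$, are required to equal $\eo$ on $\{x_3<0\}$. The setting without this requirement is called \emph{free}.

\subsection{Classification}

\begin{proposition}\label{classification}
Suppose that $m(\psi)=E(\psi)$. In the one-sided setting, $\psi\equiv\eo$. In the free setting, either $\psi\equiv\pm\eo$, or $\widehat\psi=\pm Q^{(\alpha)}$ for some $\alpha\in\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: moving the vertex.} Let $e_3:=(0,0,1)\in\R^3$. For $|t|<1$, the map $\Phi_t(x):=x-t(1-|x|)e_3$ is a bi-Lipschitz homeomorphism of $\overline{B_1}$ which fixes $\bbS^2$ and commutes with $\bbS^1$. So $\widehat\psi\circ\Phi_t$ is a competitor, and it is admissible in the one-sided setting when $t\geq0$. We have $D\Phi_t=I+t\,e_3\otimes x/|x|$ and $x\cdot\nabla\widehat\psi=0$. After changing variables, only the Jacobian $1+tx_3/|x|$ contributes at first order:
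\[
\frac{d}{dt}\Big|_{t=0}\cE_0(\widehat\psi\circ\Phi_t,B_1)=-\frac12\int_{B_1}\frac{x_3}{|x|}|\nabla\widehat\psi|^2\,dx=-\frac12\int_{\bbS^2}x_3|\nabla\psi|^2\,.
\]
In the one-sided setting this derivative is nonnegative and $\nabla\psi=0$ on $\{x_3<0\}$, so $\psi\equiv\eo$. From now on we are in the free setting, where
\begin{equation}\label{balance}
\int_{\bbS^2}x_3|\nabla\psi|^2=0\,.
\end{equation}

\emph{Step 2: $f_1$ has constant phase.} Inserting $\Pi(f+t(1-r)X)$ with $X\in C^\infty_c(\R;\cS)$ in \eqref{slicing}, we see that the profile $f$ is critical for \eqref{energy}. It is therefore a smooth solution of
\begin{equation}\label{ode}
-f_k''+k^2f_k=\Lambda f_k\quad(k=0,1,2)\,,\qquad\Lambda:=|f'|^2+|Nf|^2\in L^1(\R)\,.
\end{equation}
The real and imaginary parts of $f_1$ solve the same linear equation. Their Wronskian is constant and integrable, hence zero, so they are linearly dependent. Replacing $\psi$ by a suitable $R_\alpha\cdot\psi$, we may assume that $f_1$ is real.

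\emph{Step 3: $f_2=0$.} The unit vector $Y:=(0,i,0)=NY$ is now orthogonal to $f$, $f'$ and $Nf$. Let $g$ be the real or the imaginary part of $f_2$, let $\zeta:=(1-r)g(s)$, and consider the competitor $\cos(t\zeta)f+\sin(t\zeta)Y$. By \eqref{slicing} and minimality,
\[
0\leq\int_0^1\!\!\int_\R t^2\big(r^2|\partial_r\zeta|^2\sech^2s+|\partial_s\zeta|^2\big)+(1-\Lambda)\sin^2(t\zeta)\,ds\,dr\,.
\]
Divide by $t^2$ and let $t\to0$. Since $\int_0^1r^2dr=\int_0^1(1-r)^2dr$, we obtain
\[
0\leq\int_\R g^2\sech^2s+|g'|^2+(1-\Lambda)g^2\,ds=\int_\R(\sech^2s-3)\,g^2\,ds\,,
\]
where the equality comes from testing $-g''+4g=\Lambda g$ with $g\in W^{1,2}(\R)$. Hence $g=0$.

\emph{Step 4: integration.} We can now write $f=(\cos h,\sin h,0)$, and \eqref{ode} becomes $h''=\sin h\cos h$. The first integral $|h'|^2-\sin^2h$ is integrable, hence zero. If $\sin h$ vanishes somewhere, so does $h'$, and $f\equiv\pm\eo$ by uniqueness. Otherwise $h'=\pm\sin h$ with a fixed sign. Then $f_0'=\mp(1-f_0^2)$, and $f$ or $-f$ is one of the profiles $\omega_{\sigma,\alpha}$. Condition \eqref{balance} reads $\int_\R\tanh(s+\sigma)\sech^2s\,ds=0$. This integral is odd and strictly increasing in $\sigma$, so $\sigma=0$.
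\end{proof}

\subsection{Compactness of almost minimizing traces}

\begin{proposition}\label{compactness}
In either setting, suppose that $E(\psi_j)$ and $m(\psi_j)$ converge to the same finite limit $\Theta_0$. Then a subsequence of the profiles converges locally uniformly on $\R$ to the profile of a map $\psi$ with $m(\psi)=E(\psi)=\Theta_0$. In particular $\Theta_0\in\{0,4\pi\}$, and $\Theta_0=0$ in the one-sided setting.
\end{proposition}

\begin{proof}
By \eqref{energy} and the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly, and the limit satisfies $m(\psi)\leq E(\psi)\leq\Theta_0$ by lower semicontinuity. It remains to show that $\Theta_0\leq m(\psi)$.

Fix a small $\eps>0$. We construct an equivariant map $v$ on the shell $B_1\setminus B_{1-\eps}$ which equals $\psi_j$ on the outer sphere and $\widehat\psi$ on the inner one. Below, $C$ depends only on $\sup_jE(\psi_j)$. Let $T^\pm$ be the part of the shell where the angle between $x$ and $\pm e_3$ is less than $\eps$. On the rest of the shell, $|\widehat\psi_j-\widehat\psi|\leq\eps$ for large $j$, and there we set
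\[
v:=\Pi\Big(\widehat\psi+\frac{|x|-1+\eps}{\eps}\,(\widehat\psi_j-\widehat\psi)\Big)\,.
\]
Then $|\partial_rv|\leq C$, and this region carries energy at most $C\eps$.

The values of $v$ on $\partial T^\pm$ are now prescribed. The lateral face of $T^\pm$ has area at most $C\eps^2$, and on it $|\nabla_{\rm tan}v|^2=|\partial_rv|^2+\rho^{-2}|Nv|^2\leq C\eps^{-2}$. Adding the two spherical faces, we get $\int_{\partial T^\pm}|\nabla_{\rm tan}v|^2\leq C$. Each $T^\pm$ is equivariantly bi-Lipschitz to $B_\eps$, with constants independent of $\eps$. The $0$-homogeneous extension in that ball fills $T^\pm$ with energy at most $C\eps$.

Finally we insert in $B_{1-\eps}$ a rescaled competitor for $m(\psi)$. Every step preserves the one-sided requirement. Thus $m(\psi_j)\leq m(\psi)+C\eps$ for large $j$, and we let $j\to\infty$ and then $\eps\to0$. The last assertion follows from Proposition~\ref{classification}.
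\end{proof}

\section{An epiperimetric inequality for equivariant maps}\label{sec:epi}

In this section we work in the free setting, and all constants are universal. Let $V(u):=\eo-u_0u$ be the gradient of the function $u_0$ on $\bbS^4$. For any profile, $|V(f)|^2=|f_1|^2+|f_2|^2$ and $f'\cdot V(f)=f_0'$. Completing the square in \eqref{energy}, we find
\begin{equation}\label{square}
E(f)=\pi\int_\R|f'-V(f)|^2+3|f_2|^2\,ds+2\pi\int_\R f_0'\,ds\,,\qquad E(f)\geq2\pi\int_\R|f_0'|\,ds\,.
\end{equation}
We call $f$ \emph{ascending} if $f_0(\pm\infty)=\pm1$. For such $f$, the first term in the identity above equals the excess $E(f)-4\pi$, which is therefore nonnegative. The profiles $\omega=\omega_{\sigma,\alpha}$ are ascending and solve $\omega'=V(\omega)$. Gronwall's lemma shows that the excess controls the distance to them.

\begin{lemma}\label{rigidity}
If $f$ is ascending and $\kappa:=E(f)-4\pi\leq2\pi$, then $\|f-\omega_{\sigma,\alpha}\|^2_{W^{1,2}(\R)}\leq C\kappa$ for some $\sigma,\alpha\in\R$.
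\end{lemma}

\begin{proof}
After a translation in $s$, we may assume that $f_0(0)=0$. Choose $\alpha$ with $f_1(0)=e^{i\alpha}|f_1(0)|$, and set
\[
\omega:=\omega_{0,\alpha}\,,\qquad w:=f-\omega\,,\qquad h:=f'-V(f)\,.
\]
By \eqref{square}, $\|h\|_{L^2}^2+\|f_2\|_{L^2}^2\leq\kappa$. As $f_2'=h_2-f_0f_2$, it follows that
\[
|w(0)|^2=2-2|f_1(0)|\leq2|f_2(0)|^2\leq2\|f_2\|^2_{W^{1,2}}\leq C\kappa\,.
\]
Also by \eqref{square}, the total variation of $f_0$ is at most $3$. Since $f_0$ goes from $-1$ to $1$ and vanishes at $0$, this forces $f_0\geq-1/2$ on $(0,\infty)$ and $f_0\leq1/2$ on $(-\infty,0)$.

Both $f$ and $\omega$ are unit vectors, so $w\cdot f=-w\cdot\omega=|w|^2/2$. Hence the equation $w'=V(f)-V(\omega)+h$ gives
\[
w\cdot w'=-\tfrac12(f_0+\tanh s)|w|^2+w\cdot h\,.
\]
Thus $|w|'\leq-\frac12(\tanh s-\frac12)|w|+|h|$ a.e.\ on $(0,\infty)$. Since $1-\tanh s$ is integrable there,
\[
|w(s)|\leq Ce^{-s/4}|w(0)|+C\int_0^se^{-(s-t)/4}|h(t)|\,dt\qquad(s>0)\,.
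\]
The symmetric estimate holds for $s<0$. Young's convolution inequality yields $\|w\|_{L^2}^2\leq C\kappa$, and we conclude because $|w'|\leq2|w|+|h|$.
\end{proof}

\begin{proposition}\label{epi}
There are $\eps_1>0$ and $A\geq2$ such that every $\psi\in\Wsym(\bbS^2;\bbS^4)$ with $|m(\psi)-4\pi|\leq\eps_1$ satisfies
\[
m(\psi)-4\pi\leq A\big(E(\psi)-m(\psi)\big)\,.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We first treat ascending profiles $f$ whose excess $\kappa$ is small enough. Write $f=\omega+w$ as in Lemma~\ref{rigidity}, so that $\|w\|_{L^\infty}\leq\|w\|_{W^{1,2}}\leq C\kappa^{1/2}\leq1/2$, and put
\[
J(t):=E\big(\Pi(\omega+tw)\big)-4\pi\,,\qquad|t|\leq1\,.
\]
The integrand of $J$ is a quadratic form in $(\omega'+tw',N\omega+tNw)$ whose coefficients are smooth functions of $\omega+tw$. Therefore $|J'''|\leq C\|w\|^3_{W^{1,2}}\leq C\kappa^{3/2}$. The profiles $\Pi(\omega+tw)$ are ascending, so $J\geq0=J(0)$ and $J'(0)=0$. Since $J(1)=\kappa$, Taylor's formula gives
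\[
J(t)\leq t^2\kappa+C\kappa^{3/2}\,.
\]
For $\mu>0$, we insert the competitor $\Pi(\omega+r^\mu w)$ in \eqref{slicing}. Its radial term is at most $C_*\mu^2r^{2\mu}\kappa$ for some constant $C_*$, whence
\[
m(f)-4\pi\leq\Big(\frac{1+C_*\mu^2}{1+2\mu}+C\kappa^{1/2}\Big)\kappa\,.
\]
Choose $\mu=1/C_*$. For small $\kappa$, we get $m(f)-4\pi\leq\theta(E(f)-4\pi)$ with a universal $\theta<1$. This is the desired inequality with the constant $\theta/(1-\theta)$.

\emph{Step 2.} If the proposition were false, there would be maps $\psi_j$ with $m(\psi_j)\to4\pi$ and $m(\psi_j)-4\pi>j(E(\psi_j)-m(\psi_j))$. Then $E(\psi_j)\to4\pi$. By Propositions~\ref{classification} and~\ref{compactness}, up to a subsequence and a change of sign, the profiles $f^j$ converge locally uniformly to some $\omega_{0,\alpha}$. In particular $f^j_0(-1)<-1/2$ and $f_0^j(1)>1/2$ for large $j$. If such an $f^j$ is not ascending, the total variation of $f_0^j$ exceeds $5/2$, and $E(\psi_j)>5\pi$ by \eqref{square}. So $f^j$ is ascending for large $j$, and Step~1 gives a contradiction.
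\end{proof}

\section{Partial regularity of equivariant LdG minimizers}\label{sec:reg}

In this section $Q:=Q_\lambda$ is as in Theorem~\ref{main}, and constants may depend on $\Omega$, $\Qb$ and $\lambda$. We first prove that $Q$ is continuous off the axis, then we compute its density on the axis, and finally we apply Lemma~\ref{smallosc}.

\subsection{The Euler-Lagrange equation and continuity off the axis}

The derivative of $\cE_\lambda(\Pi(Q+tX),\Omega)$ at $t=0$ is a linear functional of $X\in C_c^\infty(\Omega;\cS)$. It vanishes on equivariant fields and is invariant under $X\mapsto R\cdot X(R^{-1}\,\cdot\,)$ for $R\in\bbS^1$. By averaging over $\bbS^1$, as in \cite{Ga,DMP2}, it vanishes for all $X$. In other words,
\begin{equation}\label{EL}
-\Delta Q=|\nabla Q|^2Q+\lambda\Big(Q^2-\frac13I-\tr(Q^3)Q\Big)\quad\text{weakly in }\Omega\,.
\end{equation}

For $x\in\overline\Omega\setminus\ell$, we measure the energy at the scale of the distance to the axis by
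\[
a(x):=\frac1{\rho(x)}\,\cE_0\big(Q,\Omega\cap B_{\rho(x)/2}(x)\big)\,.
\]

\begin{lemma}\label{offaxis}
The map $Q$ is continuous on $\overline\Omega\setminus\ell$, and the following holds for $x,x'\in\overline\Omega\setminus\ell$.
\begin{enumerate}
\item[(i)] For every $M$ there are $C,\gamma>0$ such that $a(x)\leq M$ implies
\[
|Q(x')-Q(x)|\leq C\big(|x'-x|/\rho(x)\big)^\gamma\,.
\]
\item[(ii)] $\dist(Q(x),\{\pm\eo\})\to0$ as $a(x)\to0$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $\cD:=\Omega\cap\{x_2=0\}$ is a planar open set of class $C^3$. For $p\in\overline\cD$ and $t\leq t_0(\Omega)$, the set $D_t(p):=\cD\cap B_t(p)$ is star-shaped with respect to a disc of radius $t/4$. It is thus bi-Lipschitz to a disc of radius $t$, with universal constants.

We may assume that $x=(\rho,0,x_3)$ with $\rho=\rho(x)$, and that $a(x)\leq M$. Fix $c\in(0,1/8)$ with $c\operatorname{diam}\Omega\leq t_0$, and let $|p-x|\leq c\rho$ and $t\leq c\rho$. Put $q:=Q|_\cD$ and $\varphi(t):=\int_{D_t(p)}|\nabla q|^2$. The rotations of $D_t(p)$ through angles less than $1/8$ lie in $B_{\rho/2}(x)$, so $\varphi(t)\leq CM$. The energy of $Q$ in the solid torus generated by $D_t(p)$ is
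\[
\pi\int_{D_t(p)}\big(|\nabla q|^2+x_1^{-2}|Nq|^2+2\lambda W(q)\big)\,x_1\,dx_1dx_3\,,
\]
where $|x_1-\rho|\leq\rho/4$. By minimality, every $\bbS^4$-valued map $\tilde q$ with the same trace as $q$ on $\partial D_t(p)$ satisfies
\begin{equation}\label{planar}
\varphi(t)\leq2\int_{D_t(p)}|\nabla\tilde q|^2+Ct^2/\rho^2\,.
\end{equation}
Since $\Qb$ is Lipschitz, for a.e.\ $t$ this trace belongs to $W^{1,2}(\partial D_t(p))$, with
\[
b(t):=t\int_{\partial D_t(p)}|\nabla_{\rm tan}q|^2\leq t\varphi'(t)+Ct^2\,.
\]
Its oscillation is at most $Cb(t)^{1/2}$, hence at most $1/2$ if $b(t)$ is below a universal constant $b_0$. In that case we interpolate linearly, along the radii of the disc, between the trace and one of its values, and we apply $\Pi$. This gives a map $\tilde q$ with $\int|\nabla\tilde q|^2\leq Cb(t)$, to which \eqref{planar} applies. If instead $b(t)\geq b_0$, then $\varphi(t)\leq CM\,b(t)/b_0$. In both cases,
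\[
2\gamma\,\varphi(t)\leq t\varphi'(t)+t^2/\rho^2
\]
for some $\gamma=\gamma(M)\in(0,1/2]$. Integrating $(t^{-2\gamma}\varphi)'\geq-t^{1-2\gamma}/\rho^2$ from $t$ to $c\rho$, we get $\varphi(t)\leq C(t/\rho)^{2\gamma}$. By the Poincar\'e inequality and Campanato's criterion (see \cite{GM}), $q$ is $\gamma$-H\"older in $\overline\cD\cap B_{c\rho/4}(x)$ with seminorm at most $C\rho^{-\gamma}$. Together with equivariance and $|Q|=1$, this proves continuity and (i).

To prove (ii), recall that $|NQ|=|\partial_\phi Q|\leq\rho\,|\nabla Q|$. If $a(x)\leq1$ and $0<\tau\leq1/2$, averaging over $\Omega\cap B_{\tau\rho(x)}(x)$ and using (i) gives
\[
\dist(Q(x),\{\pm\eo\})^2\leq2|NQ(x)|^2\leq C\tau^{2\gamma}+C\tau^{-3}a(x)\,.
\]
As $\tau$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Monotonicity and densities on the axis}

The next notion absorbs both the potential and the flattening of the boundary.

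\begin{definition}
In the free or in the one-sided setting, $u\in\Wsym(B_R;\bbS^4)$ is an \emph{almost minimizer} with constant $K$ if
\[
\cE_0(u,B_r)\leq(1+Kr)\,\cE_0(v,B_r)+Kr^2
\]
for all $r\leq R$ and all $v\in\Wsym(B_r;\bbS^4)$, in the same setting, with $v=u$ on $\partial B_r$.
\end{definition}

\begin{proposition}\label{density}
Let $u$ be an almost minimizer, and set $\Theta(r):=r^{-1}\cE_0(u,B_r)$.
\begin{enumerate}
\item[(i)] The function $e^{Kr}(1+\Theta(r))$ is nondecreasing.
\item[(ii)] The density $\Theta_0:=\lim_{r\to0}\Theta(r)$ is $0$ or $4\pi$. In the one-sided setting it is $0$.
\item[(iii)] If $\Theta_0=4\pi$, there is $Q_*\in\{\pm Q^{(\alpha)}\}_{\alpha\in\R}$ such that, as $r\to0$,
\[
\|u(r\,\cdot\,)-Q_*\|_{L^2(\bbS^2)}=O(r^{1/(2A)})\quad\text{and}\quad u(r\,\cdot\,)\to Q_*\text{ strongly in }W^{1,2}_{\rm loc}(\R^3)\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
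Let $\psi_r:=u(r\,\cdot\,)|_{\bbS^2}$ and $k(r):=\frac12\|r\partial_r\psi_r\|^2_{L^2(\bbS^2)}$. For a.e.\ $r$ we have $\psi_r\in\Wsym(\bbS^2;\bbS^4)$ and $(r\Theta)'=E(\psi_r)+k$. The definition of $m$ and almost minimality give
\begin{equation}\label{sandwich}
m(\psi_r)\leq\Theta(r)\leq m(\psi_r)+Kr(1+\Theta(r))\,.
\end{equation}
Therefore
\begin{equation}\label{monotone}
r\Theta'+Kr(1+\Theta)\geq E(\psi_r)-m(\psi_r)+k\geq0\,,
\end{equation}
which proves (i). In particular $\Theta$ is bounded, $\Theta_0$ exists, and $m(\psi_r)\to\Theta_0$.

Put $L:=K\sup(1+\Theta)$ and $F(r):=\Theta(r)-\Theta_0+Lr$. Then $F(0^+)=0$, and \eqref{monotone} yields
\begin{equation}\label{gap}
rF'(r)\geq E(\psi_r)-m(\psi_r)+k(r)\,.
\end{equation}
Since $F'$ is integrable and $1/r$ is not, there are radii $r_j\to0$ with $E(\psi_{r_j})-m(\psi_{r_j})\to0$. Now (ii) follows from Proposition~\ref{compactness}.

Suppose that $\Theta_0=4\pi$. By Propositions~\ref{classification} and~\ref{compactness}, a subsequence of $\psi_{r_j}$ converges in $L^2(\bbS^2)$ to some $Q_*=\pm Q^{(\alpha)}$. By \eqref{sandwich}, Proposition~\ref{epi} and \eqref{gap}, for a.e.\ small $r$,
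\[
F(r)\leq m(\psi_r)-4\pi+2Lr\leq ArF'(r)+2Lr\,.
\]
Thus $(r^{-1/A}F)'\geq-Lr^{-1/A}$. The right-hand side is integrable at $0$, so $F(r)=O(r^{1/A})$. For $r/2\leq t\leq r$, the Cauchy-Schwarz inequality and \eqref{gap} give
\[
\|\psi_r-\psi_t\|^2_{L^2(\bbS^2)}\leq2\int_t^r\frac{k(\tau)}{\tau}\,d\tau\leq2F(r)=O(r^{1/A})\,.
\]
Summing over dyadic scales, we find that $\psi_r$ converges in $L^2(\bbS^2)$ at the rate $r^{1/(2A)}$, necessarily to $Q_*$. Hence $u(r\,\cdot\,)\to Q_*$ in $L^2(B_T)$ for every $T>0$. The convergence is strong in $W^{1,2}(B_T)$ because $\cE_0(u(r\,\cdot\,),B_T)=T\,\Theta(Tr)\to4\pi T=\cE_0(Q_*,B_T)$.
\end{proof}

For $y\in\overline\Omega\cap\ell$ we set $\Theta(y,r):=r^{-1}\cE_0(Q,\Omega\cap B_r(y))$. If $y\in\Omega\cap\ell$, then $Q(y+\cdot\,)$ is a free almost minimizer in the ball of radius $\dist(y,\partial\Omega)$, with $K$ independent of $y$, because $W$ is bounded. We define
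\[
\Sigma:=\big\{y\in\Omega\cap\ell:\Theta(y,0^+)=4\pi\big\}\,.
\]

\begin{lemma}\label{zero}
We have $\Theta(y,0^+)=0$ for every $y\in(\overline\Omega\cap\ell)\setminus\Sigma$.
\end{lemma}

\begin{proof}
For $y\in\Omega$ this is Proposition~\ref{density}(ii). Let $y\in\partial\Omega\cap\ell$. After a translation, and possibly a reflection of the variable $x_3$, we have $y=0$ and $\Omega=\{x_3>\chi(x_1,x_2)\}$ near $0$, where $\chi$ is a radial $C^3$ function with $\chi(0)=0$. The map $\Phi(x):=x+\chi(x_1,x_2)e_3$ commutes with $\bbS^1$, preserves volume, and satisfies $D\Phi=I+O(|x|)$.

The map $g(x):=\Qb(\Phi(x_1,x_2,0))$ is Lipschitz and equivariant, so $g(0)=\iota\eo$ with $\iota=\pm1$. Near $0$, define linear isometries of $\cS$ by
\[
P(x):=\iota\big(2\,n(x)\otimes n(x)-{\rm Id}\big)\,,\qquad n:=\Pi(\eo+\iota g)\,.
\]
Then $P$ is Lipschitz, $Pg=\eo$, and multiplication by $P$ preserves equivariance. Write $B_r^+:=B_r\cap\{x_3>0\}$. The correspondence $\widetilde Q\mapsto v:=P\,(\widetilde Q\circ\Phi)$ is a bijection from the equivariant $\bbS^4$-valued maps on $\Phi(B_r^+)$ equal to $\Qb$ on $\partial\Omega$ to those on $B_r^+$ equal to $\eo$ on $\{x_3=0\}$. By Young's inequality,
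\[
|\nabla v|^2\leq(1+Cr)\,|\nabla\widetilde Q|^2\circ\Phi+C/r\quad\text{in }B_r^+\,,
\]
and the same holds with the two gradients exchanged. The potential contributes $O(r^3)$ to the energy. Hence $P\,(Q\circ\Phi)$, extended by $\eo$ to $\{x_3<0\}$, is a one-sided almost minimizer in a small ball. Its density vanishes by Proposition~\ref{density}(ii), and the same comparison of gradients gives $\Theta(y,0^+)=0$.
\end{proof}

\subsection{Regularity outside $\Sigma$}

Let $x\in\Omega\setminus\ell$, and let $y$ be its projection on $\ell$. Since $B_{\rho(x)/2}(x)\subset B_{2\rho(x)}(y)$, Proposition~\ref{density}(i) gives
\begin{equation}\label{transfer}
a(x)\leq2\,\Theta(y,2\rho(x))\leq C\big(\Theta(y,R)+R\big)\quad\text{if }2\rho(x)\leq R\text{ and }B_R(y)\subset\Omega\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
We first show that $Q$ has a limit at each $x_0\in(\overline\Omega\cap\ell)\setminus\Sigma$. Let $x\in\Omega\setminus\ell$, with projection $y$, and suppose that $d:=|x-x_0|$ is small. If $\rho(x)\geq d/8$, then $a(x)\leq16\,\Theta(x_0,2d)$. If $\rho(x)<d/8$, then $B_{d/2}(y)\subset\Omega\cap B_{2d}(x_0)$. This is true also for $x_0\in\partial\Omega$, since the tangent plane at $x_0$ is horizontal. So \eqref{transfer} gives $a(x)\leq C(\Theta(x_0,2d)+d)$.

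By Lemma~\ref{zero}, it follows that $a(x)\to0$ as $x\to x_0$. By Lemma~\ref{offaxis}(ii), $\dist(Q(x),\{\pm\eo\})\to0$. For small $r$, the set $(\Omega\cap B_r(x_0))\setminus\ell$ is connected and $Q$ is continuous on it. Hence $Q(x)$ tends to $\eo$ or to $-\eo$.

Every point of $\overline\Omega\setminus\Sigma$ thus has a neighborhood in which the essential oscillation of $Q$ is at most $\eps_0$. By \eqref{EL} and Lemma~\ref{smallosc}, with $g$ a $C^{1,1}$ extension of $\Qb$, the map $Q$ is $C^{1,\delta}$ near such a point for all $\delta\in(0,1)$. In particular the density vanishes at all nearby points of the axis, so $\Sigma$ is closed in $\overline\Omega$.

The right-hand side of \eqref{EL} is now locally $C^{0,\delta}$ in $\overline\Omega\setminus\Sigma$. Schauder theory gives claim (1) and smoothness in $\Omega\setminus\Sigma$, as well as smoothness up to the boundary under the assumptions of (2). By Morrey's theorem \cite[Section~6.7]{Mo}, a smooth solution of a system $\Delta u=H(u,\nabla u)$ with $H$ analytic is analytic in the interior, and also up to any open analytic portion of the boundary on which its Dirichlet datum is analytic. This gives $Q\in C^\omega(\Omega\setminus\Sigma)$ and claim (2).
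\end{proof}

\subsection{Finiteness of $\Sigma$ and asymptotics at singular points}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Let $\bar x\in\Sigma$, say $\bar x=0$. Set $Q_r:=Q(r\,\cdot\,)$, and let $Q_*$ be given by Proposition~\ref{density}(iii). We claim that for each $\xi\in\bbS^2$ there is $\tau\in(0,1/6)$ such that the essential oscillation of $Q_r$ on $B_\tau(\xi)$ is at most $\eps_0$ for all small $r$.

If $\xi\notin\ell$, then $a(r\xi)\leq2\,\Theta(0,2r)/\rho(\xi)$ is bounded, and the claim follows from Lemma~\ref{offaxis}(i). If $\xi\in\ell$, then \eqref{transfer} with $R=2\tau r$ gives
\[
a(rx)\leq C\big(\tau^{-1}\cE_0(Q_r,B_{3\tau}(\xi))+r\big)\qquad\text{for all }x\in B_\tau(\xi)\setminus\ell\,.
\]
By strong convergence, the right-hand side tends to $C\tau^{-1}\cE_0(Q_*,B_{3\tau}(\xi))\leq C\tau^2$ as $r\to0$. For small $\tau$, the claim follows from Lemma~\ref{offaxis}(ii) and the connectedness of $B_\tau(\xi)\setminus\ell$.

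The maps $Q_r$ are bounded in $W^{1,2}(B_2)$ and solve \eqref{EL} with $\lambda r^2$ in place of $\lambda$. By Lemma~\ref{smallosc} and Schauder estimates, they are bounded in $C^3(B_{\tau/4}(\xi))$ as $r\to0$. Finitely many of these balls cover $\bbS^2$. Hence $Q$ is smooth in a punctured ball about $0$, where
\begin{equation}\label{derivatives}
|\nabla^kQ(x)|\leq C|x|^{-k}\qquad(k=1,2,3)\,.
\end{equation}
So every point of the compact set $\Sigma$ is isolated, and $\Sigma$ is finite.

Finally, let $U:=\overline{B_2}\setminus B_1$. By \eqref{derivatives}, $Q_r-Q_*$ is bounded in $C^3(U)$. By Proposition~\ref{density}(iii), its norm in $L^2(U)$ is $O(r^{1/(2A)})$. The Gagliardo-Nirenberg inequality
\[
\|v\|_{C^2(U)}\leq C\|v\|_{L^2(U)}^{2/9}\|v\|_{C^3(U)}^{7/9}
\]
gives claim (3) with $\nu=1/(9A)$.
\end{proof}

\subsection{Concluding remarks}

The minimality of the maps $\pm Q^{(\alpha)}$ in the equivariant class is deduced in \cite[Section~4.2]{DMP2} from \cite{BCL}. We did not use it, and it follows from the proof above. Indeed, $Q^{(0)}$ takes opposite values at the two poles of $B_1$, so a minimizer with this boundary datum has a singular point. Its tangent map satisfies $m=E$ by Proposition~\ref{compactness}, and by symmetry so does every $\pm Q^{(\alpha)}$.

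We have not revisited Theorems 1.2--1.5 of \cite{DMP2}, which build on Theorem~\ref{main} to describe torus and split solutions. The classification of equivariant harmonic spheres obtained there is of independent interest, and those spheres provide the boundary data in the examples of split minimizers.

\begin{thebibliography}{99}

\bibitem{BP} \textsc{A. A. Belavin, A. M. Polyakov} : \textit{Metastable states of two-dimensional isotropic ferromagnets.} JETP Lett. \textbf{22} (1975), 245--247.

\bibitem{BMS} \textsc{A. Bernand-Mantel, C. B. Muratov, T. M. Simon} : \textit{A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\bbS^2$.} Arch. Ration. Mech. Anal. \textbf{239} (2021), 219--299.

\bibitem{Bo} \textsc{E. B. Bogomolny} : \textit{The stability of classical solutions.} Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

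\bibitem{BCL} \textsc{H. Brezis, J.-M. Coron, E. H. Lieb} : \textit{Harmonic maps with defects.} Comm. Math. Phys. \textbf{107} (1986), 649--705.

\bibitem{CP} \textsc{R. Caniato, D. Parise} : \textit{Symmetric log-epiperimetric inequality for harmonic maps with analytic target and applications.} Preprint arXiv:2505.08152 (2025).

\bibitem{DMP1} \textsc{F. Dipasquale, V. Millot, A. Pisante} : \textit{Torus-like solutions for the Landau-de Gennes model. Part I: the Lyuksyutov regime.} Arch. Ration. Mech. Anal. \textbf{239} (2021), 599--678.

\bibitem{DMP2} \textsc{F. Dipasquale, V. Millot, A. Pisante} : \textit{Torus-like solutions for the Landau-de Gennes model. Part II: Topology of $\bbS^1$-equivariant minimizers.} J. Funct. Anal. \textbf{286} (2024); arXiv:2008.13676.

\bibitem{DMP3} \textsc{F. Dipasquale, V. Millot, A. Pisante} : \textit{Torus-like solutions for the Landau-de Gennes model. Part III: torus vs split minimizers.} Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2109.15178.

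\bibitem{Ga} \textsc{A. Gastel} : \textit{Regularity theory for minimizing equivariant ($p$-)harmonic mappings.} Calc. Var. Partial Differential Equations \textbf{6} (1998), 329--367.

\bibitem{GM} \textsc{M. Giaquinta, L. Martinazzi} : \textit{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs.} Edizioni della Normale, Pisa, 2012.

\bibitem{GT} \textsc{D. Gilbarg, N. S. Trudinger} : \textit{Elliptic partial differential equations of second order.} Springer, Berlin, 2001.

\bibitem{GW} \textsc{M. Gr\"uter, K.-O. Widman} : \textit{The Green function for uniformly elliptic equations.} Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem{GKT} \textsc{S. Gustafson, K. Kang, T.-P. Tsai} : \textit{Schr\"odinger flow near harmonic maps.} Comm. Pure Appl. Math. \textbf{60} (2007), 463--499.

\bibitem{HKL} \textsc{R. Hardt, D. Kinderlehrer, F.-H. Lin} : \textit{The variety of configurations of static liquid crystals.} In: Variational Methods (Paris, 1988), Birkh\"auser, Boston, 1990, 115--131.

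\bibitem{HL} \textsc{R. Hardt, F.-H. Lin} : \textit{Mappings minimizing the $L^p$ norm of the gradient.} Comm. Pure Appl. Math. \textbf{40} (1987), 555--588.

\bibitem{Lu} \textsc{S. Luckhaus} : \textit{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold.} Indiana Univ. Math. J. \textbf{37} (1988), 349--367.

\bibitem{Mo} \textsc{C. B. Morrey, Jr.} : \textit{Multiple integrals in the calculus of variations.} Springer, New York, 1966.

\bibitem{Re} \textsc{E. R. Reifenberg} : \textit{An epiperimetric inequality related to the analyticity of minimal surfaces.} Ann. of Math. (2) \textbf{80} (1964), 1--14.

\bibitem{SU} \textsc{R. Schoen, K. Uhlenbeck} : \textit{A regularity theory for harmonic maps.} J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{Sim} \textsc{L. Simon} : \textit{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.} Ann. of Math. (2) \textbf{118} (1983), 525--571.

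\bibitem{Wh} \textsc{B. White} : \textit{Tangent cones to two-dimensional area-minimizing integral currents are unique.} Duke Math. J. \textbf{50} (1983), 143--160.

\bibitem{Yu} \textsc{Y. Yu} : \textit{Disclinations in limiting Landau-de Gennes theory.} Arch. Ration. Mech. Anal. \textbf{237} (2020), 147--200.

\end{thebibliography}

\end{document}
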